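\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Ob}{{\cO_\bullet}}
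\newcommand{\Mbar}{\overline{\cM}_{g,n}}
\newcommand{\Mss}{\cM^{ss}_{g,n}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\wl}{\omega^{log}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\GBun}{\mathscr{G}\!Bun}
\newcommand{\GHiggs}{\mathscr{G}\!\mathscr{H}\!iggs}
\newcommand{\MG}{GHiggs^{N,\chi}_{g,n}}
\newcommand{\MGO}{\overline{GHiggs}^{\Ob,\chi}_{g,n}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{\textbf{A short construction of the meromorphic Hitchin fibration over stable pointed curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donagi and Fernandez Herrero extended the moduli space of meromorphic Higgs bundles, and its closed symplectic leaves with nilpotent residues, over the stack of stable pointed curves, with flat and proper Hitchin morphisms. We give a short proof of their theorem. The moduli space is an ordinary GIT quotient, projective over Simpson's space of sheaves on spectral curves. Flatness comes from one dimension estimate, proved directly on nodal curves. We also make explicit a numerical hypothesis that is needed in genus $0$ and $1$, and we repair a step that fails on curves with rational tails.
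\end{abstract}
\tableofcontents

\section{Introduction}

Let $(C,\sigma_\bullet)$ be a smooth projective curve of genus $g$ with $n$ marked points, and put $\wl=\omega_C(\sum_i\sigma_i)$. A meromorphic Higgs bundle is a vector bundle $E$ with a map $\psi:E\to E\otimes\wl$. The semistable ones of rank $N$ and Euler characteristic $\chi$ have a moduli space. The coefficients $a_j(\psi)=\tr\wedge^j\psi$ define a proper morphism from this space to $\bigoplus_{j=1}^N H^0(C,(\wl)^{j})$, the Hitchin morphism \cite{Nit}.

The moduli space is Poisson, and its symplectic leaves come from prescribing the conjugacy classes of the residues \cite{Mar,Bot}. If the residue at $\sigma_i$ lies in the nilpotent class $\cO_i$ with Jordan blocks $\lambda_1\geq\lambda_2\geq\cdots$, then the $j$-differential $a_j(\psi)$ has a pole at $\sigma_i$ of order at most
\[
p_{i,j}:=j-\min\{m:\lambda_1+\dots+\lambda_m\geq j\}.
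\]
A tuple $\Ob$ of nilpotent classes therefore has its own, smaller, Hitchin base.

Letting the curve vary, one obtains the relative Dolbeault space $Higgs^{N,\chi}_{g,n}\to\cM_{g,n}$. It contains the closure $\overline{Higgs}^{\Ob,\chi}_{g,n}$ of the locus with residues in $\Ob$. The large Hitchin bases form a vector bundle $\cA$ over all of $\Mbar$. Balasubramanian--Distler--Donagi \cite{BDD} extended the small ones to a vector bundle $\cA^{\Ob}$ over $\Mbar$, under what they call the OK condition:
\begin{equation}\label{OK}
(j-1)(2g-2)+\sum_{i=1}^n p_{i,j}>0\qquad\text{for }2\leq j\leq N.\tag{OK}
\end{equation}
The purpose of this article is to give a short proof of the main theorem of Donagi--Fernandez Herrero \cite{DH}, which extends the moduli spaces themselves.

\begin{introthm}[= Theorems \ref{thm: main 1} and \ref{thm: main 2}]\label{thm: A}
Let $k$ be a field of characteristic $0$, and fix $N$ and $\chi$.
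\begin{enumerate}[(1)]
\item The space $Higgs^{N,\chi}_{g,n}$ extends to a moduli space $\MG$ of meromorphic Gieseker Higgs bundles, flat over $\Mbar$. The Hitchin morphism extends to a flat and proper morphism $H:\MG\to\cA$.
\item Let $\Ob$ be a tuple of nilpotent classes satisfying \eqref{OK}. Then $\overline{Higgs}^{\Ob,\chi}_{g,n}$ extends to a moduli space $\MGO$ of meromorphic Gieseker Higgs bundles with residues in the closures $\overline{\cO}_i$, flat over $\Mbar$. The Hitchin morphism extends to a flat and proper morphism $H:\MGO\to\cA^{\Ob}$.
\end{enumerate}
\end{introthm}

Condition \eqref{OK} is not displayed in the statement in \cite{DH}, but it is in force there. It is equivalent to the formula for the rank of $\cA^{\Ob}$ that is quoted in \cite[\S3.2]{DH} and used to prove flatness. It always holds when $g\geq2$, and part (2) is false without it (Example \ref{ex: OK}).

Each moduli space in Theorem \ref{thm: A} is the relative good moduli space \cite{Alp} of an open substack of the stack of the following objects, with the residue conditions imposed in (2).

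\begin{defn}
Let $(C,\sigma_\bullet)$ be a semistable pointed curve with stabilization $\varphi:C\to\Cb$. A vector bundle $E$ on $C$ is a Gieseker bundle if
\begin{enumerate}[(G1)]
\item $\varphi^*\varphi_*E\to E$ is onto,
\item $E$ has positive degree on each component contracted by $\varphi$, and
\item $\varphi_*E$ is torsion-free.
\end{enumerate}
Together with a map $\psi:E\to E\otimes\wl$, it is a meromorphic Gieseker Higgs bundle.
\end{defn}

The proof in \cite{DH} builds a $\Theta$-stratification by infinite-dimensional GIT, and then applies general existence and semistable reduction theorems for moduli of stacks. It takes the basic properties of Gieseker bundles from work that was then forthcoming. For flatness it uses two gluing arguments and the theory of the parahoric Hitchin system. None of this is needed here. Our argument has three steps.
\begin{enumerate}[(a)]
\item Gieseker bundles with a given pushforward are stable maps to a Grassmannian. Hence Gieseker Higgs bundles are projective over sheaves on spectral curves. A single GIT quotient then produces the moduli space and the properness of $H$ together.
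\item Nilpotent Higgs fields are conormal vectors on the stack of bundles with flags. Nodes and markings are handled by the same fact, that two flags in a vector space are split by a common basis. This bounds the fibers of $H$, and flatness follows by counting equations.
\item Semistable objects have no endomorphisms supported on rational tails. They can therefore be smoothed near the tails, and this puts their characteristic polynomials in $\cA^{\Ob}$.
\end{enumerate}
Step (c) replaces the assertion of \cite[\S3.3]{DH} that $H$ lifts to $\cA^{\Ob}$ with no semistability assumption. Example \ref{ex: tail} shows that this assertion fails.

\medskip\noindent\textbf{Earlier work.}
Gieseker bundles go back to \cite{Gie}. The plan of doing GIT relative to a space of torsion-free sheaves is due to Nagaraj--Seshadri \cite{NS}. Schmitt \cite{Sch} constructed the moduli space of bundles over $\overline{\cM}_g$, and Balaji--Barik--Nagaraj \cite{BBN} treated Hitchin pairs of coprime rank and degree in a one-nodal degeneration. The description of Gieseker bundles by stable maps, and the type of line bundle used in (a), are indicated in \cite{DH}. They are credited there to forthcoming work, which we understand to be by Halpern-Leistner and Fernandez Herrero. We prove what we use.

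Step (b) adapts Ginzburg's proof \cite{Gin} of Laumon's theorem \cite{Lau} on the nilpotent cone. See \cite{BKV} for the parahoric case on smooth curves and \cite{BDP} for a one-nodal degeneration without markings. The passage from such a bound to flatness follows these papers and \cite{DH}. In (c) we use the deformation theory of \cite{BR}, and we perturb the polarization as one does for compactified Jacobians \cite{KaP}. For closures of leaves over a fixed smooth curve, see also \cite{LL}.

\medskip\noindent\textbf{The choice of semistability.}
Theorem \ref{thm: A} leaves the semistability condition on singular curves to be chosen. We prove (1) for a family of polarizations that includes $\wl$, and (2) for a general member of this family, which may be taken arbitrarily close to $\wl$. Remark \ref{rem: comparison} compares this with \cite{DH}. The stratification of the unstable locus found there plays no role in our proof, and we do not reprove it.

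\section{Gieseker Higgs bundles and their pushforwards}

In this section we show that pushing forward to the stable curve is a proper morphism, whose target already has a moduli space that is proper over $\cA$.

\subsection{Conventions and standard facts}\label{subsec: conventions}

Our constructions are defined over $k$ and commute with field extensions, and flatness and properness can be tested after such an extension. We therefore take $k$ algebraically closed. We assume $N\geq1$ and $\delta:=2g-2+n>0$, the other cases being trivial. Tensoring with $\wl$ adds $N\delta$ to $\chi$. It preserves (G1)--(G3), residues, characteristic polynomials, and semistability on smooth curves. So we may assume that $\chi\neq0$.

The stack $\Mss$ of semistable pointed curves is smooth, and stabilization $\Mss\to\Mbar$ is flat \cite[Prop.~3]{Beh}. The stabilization $\varphi$ of a prestable curve has $R\varphi_*\cO=\cO$ and fibers of dimension at most one. Hence $R^1\varphi_*E=0$ whenever $E$ is a quotient of a pullback from $\Cb$. In a family where this vanishing holds fiberwise, $\varphi_*E$ is flat over the base and commutes with base change \cite[Cor.~1.5]{Knu}.

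It follows that (G1)--(G3) are open conditions. So the stack $\GBun$ of Gieseker bundles of rank $N$ and Euler characteristic $\chi$ is smooth over $\Mss$, of relative dimension $N^2(g-1)$. Let $\GHiggs\to\GBun$ be the stack of Higgs fields $\psi$ on these bundles. On a semistable curve $\varphi^*\wl=\wl$, so the $a_j(\psi)$ descend to $\Cb$ and define $H:\GHiggs\to\cA$. We write $\GHiggs^{\Ob}\subset\GHiggs$ for the closed substack where the $i$th residue factors through the reduced scheme $\overline{\cO}_i$ for all $i$.

\begin{notn}[Rational tails]
A rational tail of a stable curve is a connected subcurve $T$ of genus $0$ that meets the rest of the curve in a single point, its attaching node. The tails with a given set $S$ of markings sweep out a reduced irreducible boundary divisor $\cC_S$ in the universal curve $\cC=\overline{\cM}_{g,n+1}$. On a curve with such a tail $T$, the bundle $\cO(\cC_S)$ has degree $-1$ on the component of $T$ through the attaching node and degree $1$ on the other component through that node. All its other degrees on components of fibers are $0$.
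\end{notn}

\subsection{Torsion-free Higgs sheaves}\label{subsec: simpson}

By a \emph{polarization} we mean a relatively ample $\mathbb{Q}$-line bundle on $\cC$ of the form $\eta=\wl(\sum_S\epsilon_S\cC_S)$ with $\epsilon_S\in\mathbb{Q}$. All small $\epsilon$ are allowed. If a sheaf $F$ has generic ranks $r_v$ on the components $\Cb_v$ of a stable curve, we set $\rk F=\sum_v r_v\deg(\eta|_{\Cb_v})$. A pair $(F,\theta:F\to F\otimes\wl)$ is \emph{semistable} if $F$ is torsion-free and no nonzero $\theta$-invariant subsheaf has larger slope $\chi/\rk$.

\begin{defn}[General polarizations]
The polarization $\eta$ is general if
\[
\frac{\chi}{N\delta}\sum_v r_v\deg(\eta|_{\Cb_v})\notin\mathbb{Z}
\]
for every stable curve and all integers $0\leq r_v\leq N$ that differ on the two components through the attaching node of some rational tail.
\end{defn}

Finitely many expressions occur here. Since $\chi\neq0$, each is a nonconstant affine function of $\epsilon$. So every small $\epsilon$ outside finitely many hyperplanes gives a general polarization.

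\begin{lemma}\label{lem: endomorphisms}
Let $\eta$ be general, and let $(F,\theta)$ be semistable with $\chi(F)=\chi$ and rank $N$ on every component. Then an endomorphism of $(F,\theta)$ has the same generic rank on all components that meet a given rational tail.
\end{lemma}
\begin{proof}
A nonzero image $I$ is both a subobject and a quotient, so it has the slope of $F$. Thus $\chi\cdot\rk(I)/N\delta=\chi(I)$ is an integer, and the ranks of $I$ agree across all attaching nodes. Every node on a rational tail is the attaching node of some rational tail.
\end{proof}

Fix any polarization. Let $\sY\to\cA$ be the stack whose fiber over $(\Cb,a_\bullet)$ consists of the semistable pairs $(F,\theta)$ on $\Cb$ with
\[
\rk F=N\delta,\qquad\chi(F)=\chi,\qquad\theta^N-a_1\theta^{N-1}+\dots+(-1)^Na_N=0.
\]
These are the semistable sheaves with a fixed Hilbert polynomial on the spectral curve of $a_\bullet$, which is finite over $\Cb$ and is polarized by $\eta$. Simpson's theorem on semistable sheaves in a projective family (\cite[Thm.~1.21]{Sim}, \cite[Thm.~4.3.7]{HL}) gives the following. Over an affine \'etale chart $U\to\Mbar$ we have $\sY_U=[Q/\Gamma]$, where $\Gamma$ is a general linear group and $Q$ is of finite type. Moreover, there is a good quotient $Q\to Y_U$ with $Y_U$ projective over $\cA_U$.

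\begin{notn}
Let $\sX\subset\GHiggs$ be the open substack where $(\varphi_*E,\varphi_*\psi)$ is semistable, and put $\sX^{\Ob}=\sX\cap\GHiggs^{\Ob}$. By the Cayley--Hamilton theorem, pushforward defines a morphism $\varpi:\sX\to\sY$ over $\cA$.
\end{notn}

\subsection{Properness of the pushforward}

Let $B\to\sY$ be a morphism from an affine scheme of finite type, given by $(\Cb,a_\bullet,F,\theta)$. Let $G\to\Cb$ be the Grassmannian of locally free rank $N$ quotients of $F$, which is projective over $B$. Let $K$ be the $B$-stack of Gieseker bundles $(C,\sigma_\bullet,E)$ together with an identification of the stabilization with $\Cb$ and of $\varphi_*E$ with $F$. By (G1), each of them defines a map $f:C\to G$.

\begin{lemma}\label{lem: K}
The stack $K$ is a proper algebraic space over $B$, and the maps $f$ are closed immersions.
\end{lemma}
\begin{proof}
Let $K'$ be the stack of $n$-pointed genus $g$ stable maps $f:C\to G$ such that the composite $\varphi:C\to\Cb$ is the pointed stabilization, and such that the pullback $E$ of the universal quotient has $\chi(E)=\chi$. Stable maps of fixed genus and degree to $G$ form a proper Deligne--Mumford stack over $B$ \cite[Thm.~3.14]{BM}. Adding an isomorphism of the stabilized source with $\Cb$ is a finite morphism, because $\Mbar$ has finite diagonal. Asking the two resulting maps $C\to\Cb$ to agree is a closed condition. Hence $K'$ is proper.

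By (G2) we have $K\subset K'$. For the converse, take a geometric point of $K'$. The map $F\to\varphi_*E$ is generically onto, and both sheaves have $\rk=N\delta$. Since $F$ is torsion-free, the map is injective. Since $R^1\varphi_*E=0$, both sheaves have Euler characteristic $\chi$, so it is an isomorphism. This gives (G1) and (G3).

Suppose that a component contracted by $\varphi$ meets the rest of $C$ in only one point. It carries at most one marking, so $E$ has positive degree on it by the stability of $f$. Then $E$ has a nonzero section on this component that vanishes at the node, contradicting (G3). Therefore the nontrivial fibers of $\varphi$ are unmarked chains of $\mathbb{P}^1$'s over nodes. So $C$ is semistable, and the stability of $f$ is (G2). By base change, $F\to\varphi_*E$ is an isomorphism in families too, and $K=K'$.

It remains to see that $f$ embeds each such chain $R=R_1\cup\dots\cup R_\ell$. A vector bundle on a chain is a sum of line bundles \cite{MT}. The summands of $E|_R$ have nonnegative multidegree by (G1). They have total degree at most $1$, since by (G3) no nonzero section vanishes at both ends of $R$. A summand of degree $1$ is thus the pullback of $\cO(1)$ under one of the retractions $R\to R_i$, and every $i$ occurs by (G2). Every section of $E|_R$ extends locally along the two adjacent branches, so it comes from $F$. Hence the closed immersion $R\to\prod_iR_i$ factors through the image of $f|_R$, and $f$ is a closed immersion. In particular, the objects of $K$ have no automorphisms.
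\end{proof}

\begin{prop}\label{prop: proper}
The morphism $\varpi:\sX\to\sY$ is representable and proper. Over $\cM_{g,n}$ it is a closed immersion.
\end{prop}
\begin{proof}
The fiber product $\sX\times_{\sY}B$ is the locus in $K$ where $\varphi^*\theta$ descends to a field $\psi$ on $E$ with $a_j(\psi)=a_j$. Descent means that the induced map $\ker(\varphi^*F\to E)\to E\otimes\wl$ vanishes. This kernel commutes with base change because $E$ is locally free. So both conditions ask for the vanishing of a map into a vector bundle on a flat proper family, and they are closed. For a family of smooth curves we have $K=B$.
\end{proof}

\section{Residues and flatness}

In this section we prove that both Hitchin morphisms are flat at the level of stacks.

\subsection{Nilpotent classes and flags}\label{subsec: flags}

Let $\lambda$ be the partition of $\cO_i$ and $\mu$ its transpose. The usual formulas $\dim\cO_i=N^2-\sum_a\mu_a^2=N^2-\sum_m(2m-1)\lambda_m$ give
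\begin{equation}\label{eq: half}
\sum_{j=1}^Np_{i,j}=\frac{N(N+1)}{2}-\sum_m m\lambda_m=\tfrac12\dim\cO_i.
\end{equation}
A \emph{flag of type $\cO_i$} is a flag $0\subset W_1\subset W_2\subset\cdots$ in $k^N$ with $\dim W_a/W_{a-1}=\mu_a$. These flags form a projective variety of dimension $\frac12\dim\cO_i$. We say that a matrix $x$ \emph{lowers} the flag if $xW_a\subset W_{a-1}$ for all $a$. The pairs $(W_\bullet,x)$ with this property form a smooth irreducible variety of dimension $\dim\cO_i$, proper over $\mathfrak{gl}_N$. Each $x\in\cO_i$ lowers the flag $(\ker x^a)_a$. Hence this variety maps onto $\overline{\cO}_i$.

\begin{notn}
Let $E$ be a bundle on a prestable pointed curve $C$, with a flag of type $\cO_i$ in each fiber $E_{\sigma_i}$. We write $\fp\subset\End(E)$ for the endomorphisms that preserve the flags, and $\fn\subset\End(E)\otimes\wl$ for the Higgs fields whose residues lower them. Both are vector bundles, and the trace pairing identifies $\fn$ with $\fp^\vee\otimes\omega_C$.
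\end{notn}

The next bound is well known (see \cite[\S2]{BDD}). We need it over any base.

\begin{lemma}\label{lem: poles}
If the residue at $\sigma_i$ of a family of Higgs fields $\psi$ factors through $\overline{\cO}_i$, then $a_j(\psi)$ has a pole of order at most $p_{i,j}$ along $\sigma_i$.
\end{lemma}
\begin{proof}
Write $\psi=(x+zy)\,dz/z$ locally, with $x$ the residue. It suffices to show that the coefficient of $z^m$ in the polynomial $a_j(x+zy)$ vanishes on the variety $\overline{\cO}_i\times\mathfrak{gl}_N$ when $\lambda_1+\dots+\lambda_m<j$. We may take $x\in\cO_i$ in Jordan form. A nonzero term of order $z^m$ in a principal $j\times j$ minor uses $j-m$ superdiagonal entries of $x$. These entries link the $j$ indices into $m$ strings, each inside one Jordan block. So $j\leq\lambda_1+\dots+\lambda_m$.
\end{proof}

\subsection{The dimension of the Hitchin fibers}

Set $d(\Ob)=N^2(g-1)+\frac12\sum_i\dim\cO_i$. When all the classes are regular nilpotent, this number is $d_{reg}=N^2(g-1)+n\binom N2$.

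\begin{prop}\label{prop: fibers}
On any prestable pointed curve $C$ of genus $g$, the stack of meromorphic Higgs bundles with a given characteristic polynomial has dimension at most $d_{reg}$. The substack with residues in the $\overline{\cO}_i$ has dimension at most $d(\Ob)$.
\end{prop}
\begin{proof}
Fiber dimension is upper semicontinuous on the source. Using the families $(E,t\psi)$ for $t\in\mathbb{A}^1$, we reduce to the case of nilpotent $\psi$. The first claim is then a case of the second. By Subsection \ref{subsec: flags}, it suffices to bound the stack of flagged bundles with a nilpotent $\psi\in H^0(\fn)$.

The stack of flagged bundles is smooth of dimension $-\chi(\fp)=d(\Ob)$. Let $V$ be a connected smooth chart of it, so that the Kodaira--Spencer maps $\kappa:T_vV\to H^1(\fp)$ are onto. Let $Z$ be a reduced irreducible component of the scheme of pairs $(v,\psi)$ with $\psi\in H^0(\fn)=H^1(\fp)^*$ nilpotent. We must show that $\dim Z\leq\dim V$, and we may replace $Z$ by a dense open subset. By generic smoothness, we may assume that $Z$ is smooth over a smooth locally closed subvariety $V'\subset V$.

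\smallskip\noindent\textbf{Claim.} After shrinking $Z$, every $(v,\psi)\in Z$ satisfies $\psi\perp\kappa(T_vV')$.

\smallskip
The claim bounds the fibers of $Z\to V'$ by $\dim V-\dim V'$, so it finishes the proof.

Let $\widetilde C$ be the normalization of $C$. At each generic point of $\widetilde C\times Z$ choose a complete flag lowered by $\psi$. These flags extend to a flag of subbundles on the smooth curve $\widetilde C_{k(Z)}$, and hence on $\widetilde C\times Z$ after shrinking $Z$. If $x\in C$ is a node or a marking, then $E|_{x\times Z}$ now carries two flags. At a node they come from the two branches. At a marking one of them is the flag of type $\cO_i$. Any two flags over the field $k(Z)$ are split by a common basis. After shrinking $Z$ again, $E|_{x\times Z}$ has a frame that splits both.

Restrict the family to a tangent vector $\Spec k[\varepsilon]\to Z$. Extend the frame at each $x$ along the branches through $x$, so that on each branch it splits the complete flag. This shows that the deformation of $E$, together with all its flags, is trivial \'etale locally on $C$. Its class in $H^1(\fp)$ therefore comes from $H^1(\fb)$, where $\fb\subset\fp$ is the subsheaf that also preserves the complete flags. Pairing with $\psi$ is induced by the map $\fp\to\omega_C$, $u\mapsto\tr(u\psi)$. This map vanishes on $\fb$, because $u\psi$ is then strictly triangular at the generic points of $C$. Every vector in $T_vV'$ lifts to $Z$, so the claim follows.
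\end{proof}

\subsection{The Hitchin base for nilpotent residues}

From now on $\Ob$ satisfies \eqref{OK}, except in Example \ref{ex: OK}.

\begin{defn}[\cite{BDD}]
Put $n_{S,j}=\max(0,\,j-1-\sum_{i\in S}p_{i,j})$, and define line bundles on $\cC$ by
\[
\cL_j=\omega^{j}\Big(\sum_ip_{i,j}\sigma_i\Big),\qquad\cL'_j=\cL_j\Big(-\sum_Sn_{S,j}\,\cC_S\Big).
\]
The stack $\cA^{\Ob}$ parametrizes stable curves with a section of $\bigoplus_{j=1}^N\cL'_j$. The inclusions $\cL'_j\subset\cL_j\subset(\wl)^j$ induce a linear map $\cA^{\Ob}\to\cA$.
\end{defn}

When $j$ is fixed, we write $p(Y)=\sum_{\sigma_i\in Y}p_{i,j}$ for a subcurve $Y$. For a rational tail $T$ we write $n(T)=\max(0,j-1-p(T))$, and we call $T$ \emph{light} if $n(T)>0$. The following lemma is due to \cite{BDD}. We include a proof for completeness.

\begin{lemma}\label{lem: base}
$\cA^{\Ob}$ is a vector bundle of rank $b(\Ob)=g+(N^2-1)(g-1)+\frac12\sum_i\dim\cO_i$.
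\end{lemma}
\begin{proof}
We have $\cL'_1=\omega$. By Riemann--Roch and \eqref{eq: half}, it suffices to prove that $H^1(\Cb,\cL'_j)=0$ for $j\geq2$. By Serre duality this holds if $\deg(\cL'_j|_Y)>2g_Y-2$ for every connected subcurve $Y$. For $Y=\Cb$ this is \eqref{OK}. Otherwise
\[
\deg(\cL'_j|_Y)=j(2g_Y-2)+p(Y)+\sum_qw_q,
\]
where $q$ runs over the nodes joining $Y$ to the rest of $\Cb$. Here $w_q$ equals $j$, minus $n(T)$ if $q$ attaches a tail $T$ not containing $Y$, plus $n(T)$ if $q$ attaches a tail $T$ containing $Y$. Call $q$ light if it attaches a light tail $T_q$ not containing $Y$. Then $w_q>p(T_q)$ if $q$ is light, and $w_q\geq j$ otherwise. This settles the case $g_Y\geq1$.

If $g_Y=0$ we need $p(Y)+\sum w_q\geq2j-1$. This is clear if two of the $q$ are not light. Otherwise let $T$ be the union of $Y$ and the light tails $T_q$. Then $Y$ and the light nodes contribute at least $p(T)$. If all the $q$ are light, then $T=\Cb$ has genus $0$ and \eqref{OK} applies. If exactly one $q$ is not light, then $T$ is a rational tail and $w_q=j+n(T)\geq2j-1-p(T)$.
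\end{proof}

On a smooth curve, \eqref{OK} says exactly that $H^1(\cL_j)=0$ for $j\geq2$. So the rank formula holds only under \eqref{OK}. The next lemma is a local version of one in \cite[\S3.2]{DH}.

\begin{lemma}\label{lem: divisible}
Let $B\to\Mbar$ be flat, and let $\Omega\subset\cC_B$ be an open subset containing all the light tails. Then every section of $\cL_j$ on $\Omega$ comes from a unique section of $\cL'_j$.
\end{lemma}
\begin{proof}
Let $0\leq m<n_{S,j}$. The general tail $T\subset\cC_S$ is a $\mathbb{P}^1$, on which $\cL_j(-m\cC_S)$ has degree $-j+p(T)+m<0$. Since $\cC_S$ is reduced, the pushforward of $\cL_j(-m\cC_S)|_{\cC_S}$ to $\Mbar$ is zero. By flat base change this sheaf has no sections on $(\cC_S)_B$. By induction on $m$, our section lies in $\cL_j(-n_{S,j}\cC_S)$. The intersection of these subsheaves over all $S$ is $\cL'_j$, and flat pullback preserves inclusions and finite intersections.
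\end{proof}

\begin{example}[The hypothesis is needed]\label{ex: OK}
Take $g=n=1$, $N=2$, $\chi=1$ and $\cO_1=\{0\}$, so that \eqref{OK} fails. On an elliptic curve $\psi$ is then an endomorphism of $E$, and it preserves the Harder--Narasimhan filtration. If $(E,\psi)$ is semistable, then $E$ is stable and $\psi$ is a scalar $c$. The image of $H$ is the parabola $\{(2c,c^2)\}$ in the two-dimensional Hitchin base. So $H$ is not flat, even over $\cM_{1,1}$.
\end{example}

\begin{example}[Semistability is needed]\label{ex: tail}
Take $g\geq2$, $n=N=2$ and $\cO_1=\cO_2=\{0\}$. Let $C=C'\cup_qT$, where $C'$ is smooth and the rational tail $T$ carries both markings. Then $H^0(C,\cL_2)=H^0(C',\omega_{C'}^2(q))$, while the image of $H^0(C,\cL'_2)$ is the hyperplane $H^0(C',\omega_{C'}^2)$. For any $a\in H^0(C,\cL_2)$, the Higgs field $\left(\begin{smallmatrix}0&-a\\1&0\end{smallmatrix}\right)$ on $\cO\oplus\omega_C^{-1}$ has zero residues at the markings and determinant $a$. So $H$ does not lift to $\cA^{\Ob}$ on all of $\GHiggs^{\Ob}$.
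\end{example}

\subsection{Characteristic polynomials of semistable objects}

\begin{prop}\label{prop: image}
If $\eta$ is general, then $H$ sends every $k$-point of $\sX^{\Ob}$ into the image of $\cA^{\Ob}$.
\end{prop}
\begin{proof}
Let $(C,\sigma_\bullet,E,\psi)$ be such a point, and choose flags so that $\psi\in H^0(\fn)$. Lemma \ref{lem: poles} takes care of $a_1$, so fix $j\geq2$. We will deform $\psi$ over a flat base, allowing extra poles away from the light tails, and then apply Lemma \ref{lem: divisible}.

Two rational tails of $\Cb$ are nested, are disjoint, or cover $\Cb$. In the last case $g=0$ and $p(\Cb)\geq2j-1$ by \eqref{OK}, so they are not both light. Hence the maximal light tails are disjoint. Each of them is attached to a component that lies in no light tail. Call such components \emph{central}. Choose an effective divisor $P$ of smooth unmarked points on the central components, and view it on $C$. Take it so large that $\fp(-P)$ has no nonzero section on any central component.

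We claim that $[-,\psi]:H^1(\fp)\to H^1(\fn(P))$ is onto. Up to sign, its Serre dual is $[-,\psi]:H^0(\fp(-P))\to H^0(\fn)$. An element $u$ of the kernel is an endomorphism of $(E,\psi)$ that vanishes on the central components. By Lemma \ref{lem: endomorphisms}, $\varphi_*u$ has rank zero on the light tails as well. Then $\varphi_*u=0$ by (G3), and $u=0$ by (G1). This proves the claim.

Let $B$ be the spectrum of the complete local ring of a smooth chart of $\Mss$ at $C$. It is flat over $\Mbar$. Extend $P$ to a relative divisor on $C_B$ by choosing sections through its points. We lift the flagged bundle $E$ and the section $\psi$ of $\fn(P)$ through successive small extensions. The flagged bundle lifts because $H^2(\fp)=0$. The obstruction to lifting $\psi$ lies in $H^1(\fn(P))$. Changing the lifted bundle by $\xi\in H^1(\fp)$ changes this obstruction by $\pm[\xi,\psi]$, so by the claim we can make it vanish. Grothendieck's existence theorem now gives a flagged bundle on $C_B$ with a section $\psi_B$ of $\fn(P)$ extending $\psi$.

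The residues of $\psi_B$ lower the flags, so they factor through the $\overline{\cO}_i$. By Lemma \ref{lem: poles}, $a_j(\psi_B)$ is a section of $\cL_j$ on $\Cb_B\setminus P$. The divisor $P$ misses the light tails of the closed fiber, and hence those of all fibers. By Lemma \ref{lem: divisible}, $a_j(\psi_B)$ comes from $\cL'_j$. Restricting to the closed fiber, we lift $a_j(\psi)$ to a section of $\cL'_j$ on $\Cb\setminus P$. Near $P$ we have $\cL'_j=\cL_j$ and $a_j(\psi)$ is regular, so the lift extends to $\Cb$.
\end{proof}

\subsection{Flatness}

We treat the two cases together, with the following notation:
\[
\begin{array}{c|ccccc}
&\sZ&b&d&t&\Xi_i\\\hline
(1)&\GHiggs&\operatorname{rank}\cA&d_{reg}&h^0(\wl)&\mathfrak{sl}_N\\
(2)&\sX^{\Ob}&b(\Ob)&d(\Ob)&h^0(\omega)=g&\overline{\cO}_i
\end{array}
\]
Riemann--Roch gives $\operatorname{rank}\cA=h^0(\wl)+(N^2-1)(g-1)+n\big(\binom{N+1}2-1\big)$. So in both cases
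\begin{equation}\label{eq: count}
b+d=N^2(g-1)+t+(N^2-1)(g-1)+\sum_i\dim\Xi_i.
\end{equation}

\begin{lemma}\label{lem: criterion}
Let $\mathscr{S}\to\Mss$ be smooth of relative dimension $s$. If the fibers of an $\Mss$-morphism $\sZ\to\mathscr{S}$ have dimension at most $b+d-s$, then it is flat, with Cohen--Macaulay fibers of pure dimension $b+d-s$.
\end{lemma}
\begin{proof}
Work locally on a smooth chart $V$ of $\GBun$, and trivialize $E$ along the markings. Let $\End_0(E)$ be the bundle of trace-free endomorphisms. Choose a relative effective divisor $P$ of smooth unmarked points such that $H^1(\End_0(E)\otimes\omega(P))=0$ on all fibers.

A Higgs field consists of a trace and a trace-free part. The trace is a section of $\wl$ in case (1) and of $\omega$ in case (2), so it moves in a vector bundle of rank $t$. The sections of $\End_0(E)\otimes\wl(P)$ form a vector bundle on $V$. The residues map this bundle onto $\mathfrak{sl}_N^n$, with kernel of rank $(N^2-1)(g-1)+c$, where $c=(N^2-1)\deg P$.

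Let $W$ be the space of pairs formed by a trace and such a section with residues in the $\Xi_i$. It is smooth over $V\times\prod_i\Xi_i$. Closures of conjugacy classes of matrices are Cohen--Macaulay \cite{KrP}, so $W$ is Cohen--Macaulay. The scheme $\sZ\times_{\GBun}V$ is open in the subscheme of $W$ cut out by the $c$ equations that say that there is no pole along $P$.

By \eqref{eq: count} and the hypothesis on the fibers, $\sZ\times_{\GBun}V$ has dimension at most $\dim W-c$. So the equations form a regular sequence there, and $\sZ$ is Cohen--Macaulay of pure dimension $\dim\Mss+b+d$. A morphism from a Cohen--Macaulay scheme to a regular one, with fibers of the expected dimension, is flat \cite[Tag 00R4]{Sta}. Its fibers are cut out by regular sequences, so they are Cohen--Macaulay. We apply this on charts.
\end{proof}

\begin{prop}\label{prop: flat}
The following hold.
\begin{enumerate}[(1)]
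\item The morphism $H:\GHiggs\to\cA$ is flat.
\item If $\eta$ is general, then $H$ lifts uniquely to a morphism $\sX^{\Ob}\to\cA^{\Ob}$, and the lift is flat. The open locus where the residues lie in the classes $\cO_i$ themselves is schematically dense in $\sX^{\Ob}$ and in each of its fibers over $\Mss$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Proposition \ref{prop: fibers}, Lemma \ref{lem: criterion} applies to $\mathscr{S}=\Mss\times_{\Mbar}\cA$. This stack is flat over $\cA$.

(2) By Proposition \ref{prop: image}, $H$ maps the points of each fiber of $\sX^{\Ob}\to\Mss$ into a vector space of dimension at most $b$. By Proposition \ref{prop: fibers}, such a fiber has dimension at most $b+d$. Lemma \ref{lem: criterion} with $\mathscr{S}=\Mss$ shows that $\sX^{\Ob}$ is flat over $\Mss$, and hence over $\Mbar$. Lemmas \ref{lem: poles} and \ref{lem: divisible} now give a unique lift of $H$ on every smooth chart, and so on $\sX^{\Ob}$. The lift is flat by Proposition \ref{prop: fibers} and Lemma \ref{lem: criterion} with $\mathscr{S}=\Mss\times_{\Mbar}\cA^{\Ob}$.

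In a fiber over $\Mss$, the locus with residues in a smaller tuple of classes $\cO'_\bullet$ has dimension at most $b+d(\cO'_\bullet)<b+d$. Since $\sX^{\Ob}$ and its fibers are Cohen--Macaulay and equidimensional, the last assertion follows.
\end{proof}

\section{The moduli spaces}

In this section we find a relatively ample line bundle for $\varpi$ and take the GIT quotient.

\subsection{A relatively ample line bundle}

For line bundles $L,M$ on a family $\pi$ of nodal curves, consider the Deligne pairing
\[
\langle L,M\rangle=\det R\pi_*\big(([L]-[\cO])\otimes([M]-[\cO])\big).
\]
It is symmetric and bimultiplicative, and $\langle\cO(\sigma),M\rangle=\sigma^*M$ for a section $\sigma$ in the smooth locus \cite{Del}. A scalar $c$ acting on $M$ acts on $\langle M,M\rangle$ by $c^{2\deg M}$. For a family embedded in a projective space, $\langle\cO(1),\cO(1)\rangle$ is the pullback of the hyperplane bundle under the morphism that sends a curve to its Chow form \cite[Thm.~4]{KM}.

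\begin{defn}
On $\GHiggs$ we set $\cD=\langle M,M\rangle$, where $M=\det(E)^{\delta}\otimes(\wl)^{-\deg E}$. The bundle $M$ has degree zero.
\end{defn}

\begin{lemma}\label{lem: ample}
The line bundle $\cD$ is relatively ample for $\varpi:\sX\to\sY$.
\end{lemma}
\begin{proof}
Since $\varpi$ is proper, it suffices to prove ampleness on the space $K$ of Lemma \ref{lem: K} when $B$ is a geometric point. The bundle $\wl$ is then given by a divisor in the smooth locus of $\Cb$, where the family $(C,E)$ is constant. So $\langle\wl,\wl\rangle$ and $\langle\wl,\det E\rangle$ are trivial on $K$.

For $m\gg0$ there is a projective embedding of $G$ with $f^*\cO(1)=\det E\otimes(\wl)^m$. Thus $\cD|_K=\langle f^*\cO(1),f^*\cO(1)\rangle^{\delta^2}$. By Lemma \ref{lem: K}, distinct points of $K$ give distinct reduced curves in $G$. So the Chow morphism is injective on the proper space $K$. It is therefore finite, and $\cD|_K$ is ample.
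\end{proof}

\subsection{The quotients}

\begin{thm}\label{thm: main 1}
For every polarization $\eta$ there is an open substack $\GHiggs^{ss}\subset\sX$ with a good moduli space $\MG$ relative to $\Mbar$. Over $\cM_{g,n}$ this substack is the stack of semistable meromorphic Higgs bundles. The morphism $H:\MG\to\cA$ is flat and proper. In particular $\MG$ is flat over $\Mbar$.
\end{thm}
\begin{proof}
Let $U$ and $Q\to Y_U$ be as in Subsection \ref{subsec: simpson}. Take an affine open subset $\Spec R^\Gamma\subset Y_U$, with preimage $\Spec R\subset Q$. By Proposition \ref{prop: proper} and Lemma \ref{lem: ample}, $X=\sX\times_{\sY}\Spec R$ is a projective $R$-scheme, and $\cD$ is an ample $\Gamma$-linearized line bundle on it. Let $X^{ss}$ be the locus where some invariant section of a positive power of $\cD$ does not vanish. Ordinary GIT gives a good quotient
\[
X^{ss}\longrightarrow\Proj\bigoplus_{m\geq0}H^0(X,\cD^m)^\Gamma,
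\]
whose target is projective over $\Spec R^\Gamma$.

The invariant sections are the sections on the stack $[X/\Gamma]$, and their formation commutes with flat base change on $Y_U$. So the stacks $[X^{ss}/\Gamma]$ glue to an open substack $\GHiggs^{ss}\subset\sX$. Good moduli spaces are unique and commute with base change \cite[Thm.~6.6, Prop.~4.7]{Alp}, so the quotients glue to a relative good moduli space $\MG$. Over $U$ it is proper over $Y_U$, which is projective over $\cA_U$. Hence $H$ is proper.

A ring of invariants is a direct summand of the ring acted upon, as a module over the invariants. So the flatness of $H$ follows from Proposition \ref{prop: flat}(1).

Finally, suppose that $U$ lies over $\cM_{g,n}$. Then $X$ is closed in $\Spec R$, hence affine. An automorphism of a Higgs bundle acts on $M$ by a scalar, so it acts trivially on $\cD$, because $\deg M=0$. Thus $\cD$ has a nonzero invariant section on each closed orbit, and this section extends to an invariant section on $X$ by reductivity. The invariant open set $X^{ss}$ contains all closed orbits, so it equals $X$. Therefore $\GHiggs^{ss}=\sX$ over $\cM_{g,n}$, as required.
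\end{proof}

\begin{thm}\label{thm: main 2}
Let $\Ob$ satisfy \eqref{OK}, and let $\eta$ be general. Then $\GHiggs^{ss}\cap\GHiggs^{\Ob}$ has a good moduli space $\MGO$ relative to $\Mbar$. Over $\cM_{g,n}$, and over each smooth curve, it is the scheme-theoretic closure of the locus with residues in $\Ob$. The morphism $H:\MGO\to\cA^{\Ob}$ is flat and proper. In particular $\MGO$ is flat over $\Mbar$.
\end{thm}
\begin{proof}
A closed invariant subscheme of $X^{ss}$ has a good quotient, which is closed in the quotient of $X^{ss}$. This defines a closed substack $\MGO\subset\MG$. The lift in Proposition \ref{prop: flat}(2) descends to it, since $\cA^{\Ob}$ is affine over $\Mbar$. The descended morphism is flat by the direct summand argument above. It is proper because $\MGO\to\cA$ is proper and $\cA^{\Ob}\to\cA$ is separated. The description as a closure follows from the density statement in Proposition \ref{prop: flat}(2).
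\end{proof}

\begin{remark}\label{rem: comparison}
In \cite[\S4.2]{DH}, semistability of the pushforward with respect to $\wl$ is refined by the weights of a ``Cornalba bundle''. That bundle is also the self-pairing of a product of powers of $\det E$ and $\wl$. We have normalized the product to have degree zero, so that scalar automorphisms act trivially. The perturbation of $\wl$ enters only through Lemma \ref{lem: endomorphisms}. It can be omitted when $\wl$ is already general, for instance when $n\leq1$ or $\gcd(\chi,N\delta)=1$.
\end{remark}

\end{document}
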